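\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\title{A Short Proof of the Recovery Threshold of Modular Polynomial Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Karpuk and Tajeddine on Modular Polynomial (MP) codes, which states that these codes can be made decodable and $T$-secure and gives a formula for their recovery threshold. The proof rests on the fact that $M$ consecutive exponents contain exactly one which survives the mod-$M$ transform. The surviving exponents can therefore be listed directly, with no need to decompose the support of the product polynomial. Evaluation points in geometric progression reduce decodability and security to ordinary Vandermonde matrices. Our count is exact for all parameters. It gives the original formula whenever $L,T\geq 2$, and corrects it for $L=1$ and $T=1$, where that formula can fail. It also shows that the common difference $D=1$ is the best one in this family.
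\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

In \emph{Secure Distributed Matrix Multiplication} (SDMM), a user holds a matrix $A$ cut into $K\times M$ blocks and a matrix $B$ cut into $M\times L$ blocks. Each of $N$ worker nodes multiplies one pair of encoded blocks. The responses must determine $AB$, while any $T$ workers together must learn nothing about $A$ and $B$. The number $N$ is the \emph{recovery threshold} of the scheme.

The Modular Polynomial (MP) codes of Karpuk and Tajeddine \cite{kt} place the blocks of $AB$ in a polynomial $h$ at exponents congruent to $-1$ modulo $M$. An average over roots of unity removes all other exponents, and if $P$ exponents remain then $N=MP$. The main result on these codes has two parts: suitable evaluation points exist \cite[Corollary III.4]{kt}, and $P$ is given by an explicit formula \cite[Theorem III.5]{kt}. We prove both parts from first principles. The GGASP codes and the straggler model, which also appear in \cite{kt}, are separate topics that we do not treat. Statements and numbering refer to the arXiv version of \cite{kt}.

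\subsection{Related Work}

The construction studied here is entirely due to \cite{kt}. Its data exponents are those of Entangled Polynomial Codes \cite{entangled}, and cancellation by roots of unity was used for SDMM earlier in \cite{dft,rou}. The computation of a recovery threshold as the size of a sumset, split into four parts according to data and random terms, comes from the degree tables of GASP codes \cite{gasp}. The masking argument by which we deduce security is standard and can be found there as well.

Sampling a sparse polynomial along a geometric progression, so as to obtain a transposed Vandermonde system, is a classical device of sparse interpolation; see Ben-Or and Tiwari \cite{bt}. Hofmeister, Bitar, and Wachter-Zeh \cite{cat} use it in SDMM for their cyclic-addition degree tables. We borrow this device and check that it is compatible with the special form of the MP evaluation points.

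Later work has produced further codes, for general $M$ in \cite{grid} and for $M=1$ in \cite{cat,bdt}. We know of no proof of the MP formula besides the original one, which is therefore our point of comparison.

\subsection{Outline and Summary of Main Contributions}

\begin{enumerate}
\item Section \ref{levels} recalls the mod-$M$ transform and proves Lemma \ref{key}, the only combinatorial tool we need.
\item Section \ref{mp} proves the main result. Theorem \ref{exist} gives explicit evaluation points, Theorem \ref{count} gives the exact value of $P$, and Corollary \ref{original} rewrites that value in the form of \cite{kt}.
\item Section \ref{comparison} compares the two proofs, shows that the original formula needs correction when $L=1$ or $T=1$, and deduces that $D=1$ is optimal.
\end{enumerate}

\subsection{Notation}

We write $[x:y]$ for the possibly empty set of integers $i$ with $x\leq i\leq y$, and $(x)^+$ for $\max(x,0)$. Sums of sets are sumsets, and an integer plus a set is a translate. The parameters $K,M,L,T$ are positive integers, and $\mathbb{F}$ is a finite field with a primitive $M^{th}$ root of unity $\zeta$. The set of exponents occurring in a polynomial $h$ is $\supp(h)$.

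\section{The mod-$M$ Transform and Levels}\label{levels}

\begin{definition}[\cite{kt}]
The \emph{mod-$M$ transform} of a polynomial $h=\sum_i h_ix^i$ with matrix coefficients is
\[
\widehat{h}(x):=\frac1M\sum_{m=0}^{M-1}\zeta^m h(\zeta^m x).
\]
\end{definition}

The geometric sum $\sum_{m=0}^{M-1}\zeta^{(i+1)m}$ equals $M$ if $M\mid i+1$ and is zero otherwise. Hence
\begin{equation}\label{filter}
\widehat{h}(x)=\sum_{i\equiv -1\Mod{M}}h_ix^i.
\end{equation}
We number the surviving exponents consecutively.

\begin{definition}
The exponent $jM+M-1$ has \emph{level} $j$. The \emph{levels of a polynomial} are the levels of those of its exponents which are congruent to $-1$ modulo $M$. The \emph{$b^{th}$ run} is the interval $[bM:bM+M-1]$.
\end{definition}

\begin{lem}\label{key}
Let $e$ be an integer. Exactly one element $i$ of the $b^{th}$ run satisfies $e+i\equiv-1\Mod{M}$, and for this element $e+i$ has level $b+\lfloor e/M\rfloor$.
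\end{lem}
\begin{proof}
A run contains each residue once. If $e=vM+r$ with $0\leq r<M$, the required element is $i=bM+M-1-r$, and $e+i=(b+v)M+M-1$.
\end{proof}

\section{Modular Polynomial Codes}\label{mp}

\subsection{The Scheme}

Let $A=[A_{k,m}]$ and $B=[B_{m,\ell}]$ be block matrices over $\mathbb{F}$, and let $\mathbb{K}/\mathbb{F}$ be a finite extension. Fix strictly increasing sequences $\alpha_0,\ldots,\alpha_{T-1}$ and $\beta_0,\ldots,\beta_{T-1}$ of non-negative integers. Following \cite{kt}, set
\begin{align*}
f_I&:=\sum_{k=0}^{K-1}\sum_{m=0}^{M-1}A_{k,m}x^{kM+m}, &
f_R&:=\sum_{t=0}^{T-1}R_tx^{KML+\alpha_t},\\
g_I&:=\sum_{\ell=0}^{L-1}\sum_{m=0}^{M-1}B_{m,\ell}x^{\ell KM+M-1-m}, &
g_R&:=\sum_{t=0}^{T-1}S_tx^{KML+\beta_t},
\end{align*}
where the $R_t$ and $S_t$ are uniform random matrices over $\mathbb{K}$, independent of each other and of $(A,B)$. Put $f:=f_I+f_R$, $g:=g_I+g_R$, and $h:=fg$. Observe that the exponents of $f_I$ fill the runs $0,1,\ldots,K-1$, and those of $g_I$ fill the runs $0,K,\ldots,(L-1)K$.

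As usual, supports and degrees are taken with the matrix entries regarded as indeterminates. There is then no cancellation, so $\supp(h)=\supp(f)+\supp(g)$. We let $P:=|\supp(\widehat{h})|$, which by \eqref{filter} is the number of levels of $h$.

\begin{definition}
The \emph{MP code} with evaluation vector $(a_0,\ldots,a_{P-1})\in\mathbb{K}^P$ has one worker node for each point $z=\zeta^ma_p$, where $m\in[0:M-1]$ and $p\in[0:P-1]$. This worker receives $f(z)$ and $g(z)$ and returns $h(z)$. The \emph{recovery threshold} is $N:=MP$.

The code is \emph{decodable} if $AB$ is a function of the values $\widehat{h}(a_p)$, which the user computes from the responses. It is \emph{$T$-secure} if the matrices received by any $T$ workers are jointly independent of $(A,B)$.
\end{definition}

\begin{prop}\label{data}
The set of levels of $f_Ig_I$ is $[0:KL-1]$, and the coefficient of $h$ at level $k+\ell K$ is the $(k,\ell)$ block of $AB$.
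\end{prop}
\begin{proof}
Apply Lemma \ref{key} with $e=kM+m$ and $b=\ell K$. Within that run of $g_I$, the only partner of $A_{k,m}$ giving a surviving term is $B_{m,\ell}$, and their product has level $k+\ell K$. The map $(k,\ell)\mapsto k+\ell K$ is a bijection onto $[0:KL-1]$, so the coefficient of $f_Ig_I$ at this level is $\sum_mA_{k,m}B_{m,\ell}$. Every other term of $h$ has degree at least $KML$, and so contributes to no level below $KL$.
\end{proof}

\subsection{Decodability and $T$-Security}

\begin{thm}\label{exist}
Let $\alpha_t=\alpha_0+tD$ and $\beta_t=\beta_0+tE$, where $D$ and $E$ are positive integers coprime to $M$. Let $\mathbb{K}/\mathbb{F}$ be any finite extension with $|\mathbb{K}^\times|>\max(\deg h,ND,NE)$, and let $\gamma$ generate $\mathbb{K}^\times$. Then the MP code with $a_p=\gamma^p$ is decodable and $T$-secure.
\end{thm}
\begin{proof}
The equations
\[
\widehat{h}(a_p)=\sum_{i\in\supp(\widehat{h})}h_i\,(\gamma^i)^p,\qquad p\in[0:P-1],
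\]
form a square Vandermonde system. Its nodes $\gamma^i$ are distinct because the order of $\gamma$ exceeds $\deg h$. The system therefore determines $\widehat{h}$, and with it $AB$ by Proposition \ref{data}.

Next, the $N$ evaluation points have distinct $D^{th}$ powers. Indeed, raising $(\zeta^m\gamma^p)^D$ to the power $M$ gives $\gamma^{pMD}$, which determines $p$ since $pMD<ND$. We then know $\zeta^{mD}$, which determines $m$ since $\gcd(D,M)=1$. Now
\[
f_R(z)=z^{KML+\alpha_0}\sum_{t=0}^{T-1}R_t\,(z^D)^t,
\]
so the values of $f_R$ at any $T$ evaluation points arise from $(R_t)$ by an invertible Vandermonde matrix followed by non-zero scalings. They are thus jointly uniform. The same holds for $g_R$ with $E$ in place of $D$, and $g_R$ is independent of $f_R$. Adding the values of $f_I$ and $g_I$ preserves uniformity. Hence what the $T$ workers receive has the same distribution for every $(A,B)$.
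\end{proof}

\subsection{An Example: $K=L=M=T=3$ and $D=2$}\label{example}

Take $\alpha_t=\beta_t=2t$, so that $f_R$ and $g_R$ both have exponents $27,29,31$. Their quotients on division by $3$ are $9,9,10$. Together, $f_I$ and $g_I$ fill the runs $0,1,2,3,6$. By Lemma \ref{key}, the products $f_Ig_R$ and $f_Rg_I$ supply the levels $\{9,10\}+\{0,1,2,3,6\}$. In $f_Rg_R$ the exponents $56$ and $62$ survive, with levels $18$ and $20$. Written in rows of length $K$, the levels of $h$ are
\[
\underbrace{\begin{matrix}0&1&2\\3&4&5\\6&7&8\end{matrix}}_{f_Ig_I}
\qquad\qquad
\underbrace{\begin{matrix}9&10&11\\12&13&\cdot\\15&16&\cdot\end{matrix}}_{f_Ig_R,\ f_Rg_I}
\qquad\qquad
\underbrace{\begin{matrix}18&\cdot&20\\\cdot&\cdot&\cdot\\\cdot&\cdot&\cdot\end{matrix}}_{f_Rg_R}
\]
Thus $P=18$ and $N=54$, and Theorem \ref{exist} applies with $\mathbb{F}=\mathbb{K}=\mathbb{F}_{127}$. The middle array has one full row, followed by rows of equal length. This pattern is general, and it is the basis of the count below.

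\subsection{The Exact Recovery Threshold}

\begin{thm}\label{count}
Let $\alpha_t=\beta_t=tD$, where $1\leq D\leq M$ and $\gcd(D,M)=1$. Put $\kappa:=K$ if $L\geq2$ and $\kappa:=1$ if $L=1$, and define
\[
q:=\left\lfloor\frac{(T-1)D}{M}\right\rfloor,\qquad
\mu:=\min(q+1,K),\qquad
t_*:=\left(T-1-\left\lfloor\frac{(\kappa-1)M}{D}\right\rfloor\right)^+.
\]
Then $N=MP$ with
\[
P=KL+K+(L-1)\mu+(q+1-\kappa)^++\tau,
\]
where $\tau$ is the number of $t\in[t_*:2T-2]$ with $tD\equiv-1\Mod{M}$.
\end{thm}
\begin{proof}
The product $f_Ig_I$ supplies the levels $[0:KL-1]$. The product $f_Rg_R$ supplies the levels $2KL+\mathcal{Z}$, where
\[
\mathcal{Z}:=\{j\geq0\ |\ jM+M-1=tD\text{ for some }t\in[0:2T-2]\}.
\]
Since $D\leq M$, the quotients $\lfloor tD/M\rfloor$ for $t\in[0:T-1]$ fill $[0:q]$. So by Lemma \ref{key} the two mixed products together supply the levels $KL+\mathcal{X}+[0:q]$, where
\[
\mathcal{X}:=[0:K-1]\cup\{0,K,\ldots,(L-1)K\}.
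\]

Write the non-negative integers in rows of length $K$. Then $\mathcal{X}$ consists of the first row and the first entry of each of the next $L-1$ rows, and its largest element is $KL-\kappa$. An integer $y\geq 0$ lies in $\mathcal{X}+[0:q]$ exactly when the largest element of $\mathcal{X}$ not exceeding $y$ is at least $y-q$. Hence $\mathcal{X}+[0:q]$ consists of the first row, the first $\mu$ entries of each of the next $L-1$ rows, and the interval $KL+[0:q-\kappa]$. Counting the levels below $KL$, those from $KL$ to $2KL-1$, and the rest, we get
\begin{equation}\label{union}
P=KL+\bigl(K+(L-1)\mu\bigr)+\bigl|[0:q-\kappa]\cup\mathcal{Z}\bigr|.
\end{equation}

The interval $[0:q-\kappa]$ has $(q+1-\kappa)^+$ elements. An element $j\in\mathcal{Z}$, with $jM+M-1=tD$, lies outside it exactly when $j+\kappa>q$. Finally,
\[
j+\kappa>q\iff(j+\kappa)M>(T-1)D\iff tD+(\kappa-1)M\geq(T-1)D\iff t\geq t_*,
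\]
so there are $\tau$ such elements.
\end{proof}

\begin{remark}
If $u$ is any integer with $uD\equiv-1\Mod{M}$, then $\tau$ counts the $t\equiv u\Mod{M}$ in an interval, and so
$\tau=\lfloor(2T-2-u)/M\rfloor-\lfloor(t_*-1-u)/M\rfloor$.
\end{remark}

The formula of \cite[Theorem III.5]{kt} is a rounded form of Theorem \ref{count}.

\begin{corollary}\label{original}
In the setting of Theorem \ref{count}, suppose that $L,T\geq2$, and let
\[
\ell_0:=\min\left(1+\left\lfloor\frac{(T-1)D-1}{KM}\right\rfloor,L-1\right),\qquad
t_0:=\left(\left\lceil\frac{-KM+M}{D}\right\rceil+T-1\right)^+.
\]
Then for some $\delta\in\{0,1\}$,
\begin{equation}\label{ktformula}
P=K(L+\ell_0)+(L-\ell_0-1)\mu+q+1+\left\lfloor\frac{(2T-2-t_0)D+1}{DM}\right\rfloor+\delta.
\end{equation}
\end{corollary}
\begin{proof}
The parameter $\ell_0$ cancels from \eqref{ktformula}, and $\tau$ exceeds the floor term by $0$ or $1$. The arithmetic is written out in the Appendix.
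\end{proof}

\section{Comparison with the Original Result}\label{comparison}

\subsection{The Two Proofs}

The count in \cite{kt} first describes all of $\supp(h)$ by intervals. It locates the index $\ell_0$ at which one mixed product stops overlapping the other, trims the intervals until they are disjoint, and only then counts the surviving exponents in each piece, using the Chinese Remainder Theorem for the last one. Passing to levels at the outset removes the need for this decomposition. The two mixed products become the single sumset $\mathcal{X}+[0:q]$, whose shape can be read off row by row, and their overlap never has to be located. What we retain is the four-term expansion of $fg$ and the inequality deciding which exponents of $f_Rg_R$ are new.

The existence proof in \cite{kt} shows that a generalized Vandermonde determinant and all maximal minors of two security matrices are non-zero polynomials in $P$ variables, and then invokes the Schwartz--Zippel Lemma. From that argument, Theorem \ref{exist} keeps the observation that the security matrices are Vandermonde in the $D^{th}$ and $E^{th}$ powers of the points. It needs no multivariate polynomials, and it names both the points and a sufficient field size.

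\subsection{The Cases $T=1$ and $L=1$}

Formula \eqref{ktformula} is stated in \cite{kt} without the hypothesis $L,T\geq2$. The following examples, which are checked directly from the exponents, show that neither inequality can be dropped. Theorem \ref{count} gives the correct value in all of these cases, so it covers every parameter choice allowed in \cite[Theorem III.5]{kt}.

\begin{example}
Let $K=3$, $L=M=2$, and $T=D=1$. Then $\supp(f)=[0:5]\cup\{12\}$ and $\supp(g)=\{0,1,6,7,12\}$. Thus $\supp(h)=[0:19]\cup\{24\}$, which has $P=10$ odd elements, in agreement with Theorem \ref{count}. Here $\ell_0=t_0=0$, and \eqref{ktformula} gives $8+\delta\leq9$.
\end{example}

\begin{example}
Let $K=M=3$, $L=D=1$, and $T=2$. Then $\supp(f)=[0:10]$ and $\supp(g)=\{0,1,2,9,10\}$. Thus $\supp(h)=[0:20]$ and $P=7$, again in agreement with Theorem \ref{count}. Here $\ell_0=t_0=0$, and \eqref{ktformula} gives $5+\delta\leq6$.
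\end{example}

\subsection{The Best Common Difference}

The choice $D=1$ is made in \cite{kt} on experimental grounds. Equation \eqref{union} justifies it.

\begin{corollary}\label{best}
Among the codes of Theorem \ref{count} with given $K,M,L,T$, the recovery threshold is minimized by $D=1$, for which
\[
P=KL+K+(L-1)\min\left(\left\lceil\frac TM\right\rceil,K\right)+\left\lfloor\frac{2T-1}{M}\right\rfloor.
\]
\end{corollary}
\begin{proof}
For every $D$ we have $q+1\geq\lceil T/M\rceil$. We also have $|\mathcal{Z}|\geq\lfloor(2T-1)/M\rfloor$, since any $M$ consecutive values of $t$ include a solution of $tD\equiv-1\Mod{M}$. By \eqref{union}, the displayed expression is a lower bound for $P$. For $D=1$ we have $q+1=\lceil T/M\rceil$, and $\mathcal{Z}=[0:\lfloor(2T-1)/M\rfloor-1]$ contains $[0:q-\kappa]$. So the bound is attained.
\end{proof}

Karpuk and Tajeddine suggest more strongly that their expression for $P$ is non-decreasing in $D$. For the exact value of $P$, with $\delta$ included, this is false. If $K=L=T=2$ and $M=5$, then \eqref{union} reads $P=7+|\mathcal{Z}|$, which is $8$ for $D=2$ and $7$ for $D=3$.

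\section{Conclusion and Future Work}

We have derived the decodability, security, and recovery threshold of MP codes from division with remainder and the Vandermonde determinant. The resulting count is exact, holds in the boundary cases, and identifies the best common difference $D\leq M$.

Lemma \ref{key} places no condition on the random exponents. It may therefore help in optimizing over progressions with unequal differences, or with differences larger than $M$, for which Theorem \ref{exist} already provides evaluation points. We have also made no attempt to minimize the field size in that theorem.

\begin{thebibliography}{9}
\small

\bibitem{kt}
D.~Karpuk and R.~Tajeddine, ``Modular polynomial codes for secure and robust distributed matrix multiplication,'' arXiv:2305.03465, 2023.

\bibitem{entangled}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Straggler mitigation in distributed matrix multiplication: Fundamental limits and optimal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, pp.~1920--1933, 2020.

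\bibitem{dft}
N.~Mital, C.~Ling, and D.~G\"und\"uz, ``Secure distributed matrix computation with discrete Fourier transform,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~7, pp.~4666--4680, 2022.

\bibitem{rou}
R.~A. Machado and F.~Manganiello, ``Root of unity for secure distributed matrix multiplication: Grid partition case,'' in \emph{Proc. IEEE Information Theory Workshop}, 2022, pp.~155--159.

\bibitem{gasp}
R.~G.~L. D'Oliveira, S.~El~Rouayheb, and D.~Karpuk, ``GASP codes for secure distributed matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~7, pp.~4038--4050, 2020.

\bibitem{bt}
M.~Ben-Or and P.~Tiwari, ``A deterministic algorithm for sparse multivariate polynomial interpolation,'' in \emph{Proc. 20th ACM Symposium on Theory of Computing}, 1988, pp.~301--309.

\bibitem{cat}
C.~Hofmeister, R.~Bitar, and A.~Wachter-Zeh, ``CAT and DOG: Improved codes for private distributed matrix multiplication,'' arXiv:2501.12371, 2025.

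\bibitem{grid}
C.~Hofmeister, R.~Tajeddine, A.~Wachter-Zeh, and R.~Bitar, ``On the extension of private distributed matrix multiplication schemes to the grid partition,'' arXiv:2601.17834, 2026.

\bibitem{bdt}
J.~Byrne, R.~G.~L. D'Oliveira, and M.~Tait, ``Improved degree tables for secure distributed matrix multiplication,'' arXiv:2609.06789, 2026.

\end{thebibliography}

\appendix[Proof of Corollary \ref{original}]

Since $L\geq2$, we have $\kappa=K$, $t_*=t_0$, and $(q+1-\kappa)^+=q+1-\mu$. Theorem \ref{count} becomes
\[
P=K(L+1)+(L-2)\mu+q+1+\tau.
\]
The first two terms of \eqref{ktformula} exceed the first two terms here by $(\ell_0-1)(K-\mu)$. This product is zero: $L,T\geq2$ gives $\ell_0\geq1$, and $\ell_0\geq2$ forces $(T-1)D>KM$, hence $\mu=K$.

Put $w:=2T-2-t_0\geq0$, and let $F:=\lfloor(w+1/D)/M\rfloor$, which is the floor term in \eqref{ktformula}. As $\tau$ counts one residue class modulo $M$ among $w+1$ consecutive integers,
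\[
F\leq\left\lfloor\frac{w+1}{M}\right\rfloor\leq\tau\leq\left\lfloor\frac wM\right\rfloor+1\leq F+1.
\]
Thus \eqref{ktformula} holds with $\delta:=\tau-F\in\{0,1\}$. \hfill$\square$

\end{document}
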